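\documentclass[11pt, letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.2cm]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\hbg}{\widehat{\boldsymbol{\gamma}}}
\newcommand{\BB}{\boldsymbol{B}}

\begin{document}

\title{A short proof of the functional limit theorem\\ for sequential prediction errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dette and K\"uhnert on the weak convergence of sequentially estimated prediction errors of a linear process. The prediction error is a homogeneous function of the autocovariances and is bounded by the variance. These two properties make its Taylor remainder bound valid on the whole space, so that neither Hadamard differentiability nor a regularization of singular Toeplitz matrices is needed. The invariance principle for the sample autocovariances is derived directly from the one for martingales, and absolute summability of the coefficients suffices. The same argument gives the pivotal limits for the relative prediction errors and the partial autocorrelation.
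\end{abstract}

\section{Introduction}

The accuracy of a linear forecast for a centered stationary time series $(X_t)_{t\in\Z}$ is usually measured by its mean squared error. For the best forecast from $p$ past values this is
\begin{align}\label{Mp}
    M_p \coloneqq \min_{b_1,\dots,b_p\in\R}\E\Big(X_0-\sum_{i=1}^p b_iX_{-i}\Big)^2,
    \qquad M_0\coloneqq\E X_0^2,
\end{align}
the population version of the \emph{final prediction error} of \cite{Akaike1969}. The asymptotic variance of its natural estimator involves all autocovariances. Self-normalization \citep{Lobato2001,Shao2010} removes this nuisance parameter by comparing the estimator with its versions computed from initial segments of the sample. \cite{DK2026} developed such inference for $M_p$ and for the ratios
\begin{align}\label{SQ}
    S_p\coloneqq\frac{M_p}{M_0}\qquad\text{and}\qquad Q_p\coloneqq\frac{M_p}{M_{p-1}}.
\end{align}
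Their methods rest on a functional limit theorem, Theorem~2.1 of their paper, for the estimators of $M_0,\dots,M_p$ based on a fraction $\lambda\in[0,1]$ of the data.

The difficulty in that theorem lies at small $\lambda$. The estimators are ratios of Toeplitz determinants, and for short segments the matrices can be singular or indefinite. The original proof starts from an invariance principle for $m$-approximable sequences \citep{HK2010,Jirak2013}. It then establishes Hadamard differentiability of a map between function spaces, using a Lipschitz bound obtained from the Durbin--Levinson recursion. Since the empirical process is not in the domain of this map, an auxiliary process with shifted eigenvalues is constructed, and two further arguments show that the modification is negligible.

In this paper we work with a single function $F$ on $\R^{p+1}$: the ratio of determinants, set to zero where the matrix is not positive definite. It is smooth near the vector $\bg$ of true autocovariances and grows at most linearly. Hence
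\begin{align}\label{key}
    \big|F(\bg+y)-F(\bg)-\nabla F(\bg)^\top y\big|\le C\min\{|y|,|y|^2\}
    \qquad\text{for \emph{every} }y\in\R^{p+1}.
\end{align}
By homogeneity, this one inequality applies to all segments of the sample, whether or not their Toeplitz matrices are positive definite. It replaces everything in the original proof that follows the invariance principle. We also prove the invariance principle itself, from Doob's inequality and the martingale functional central limit theorem.

The ingredients have precedents. Homogeneity, the bound by the variance and a separate treatment of small $\lambda$ all occur within the argument of \cite{DK2026}. The closest general result is the sequential delta method of \cite{VS2014}, which covers compactly differentiable maps under a condition on short subsamples. It could be used in place of our Lemma~\ref{lem}, which is an elementary finite-dimensional counterpart. \citet[Remark~2.1]{Shao2010} uses a Taylor expansion for recursive estimators, but assumes a globally bounded Hessian and fourth moments of the summands; neither is available here. The invariance principle is not new. Our martingale approximation is of the type used by \cite{Hannan1979} and \cite{PS1992}, and the termwise treatment of its error follows \citet[Lemma~1 and Proposition~4]{PU2006}. The contribution of this paper is the simplified proof.

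Section~\ref{sec2} states the limit theorem, and Section~\ref{sec3} treats the measures \eqref{SQ} and the partial autocorrelation. The appendix contains the proofs, none of which uses a result of \cite{DK2026}.

\section{Weak convergence of the sequential prediction errors}\label{sec2}

This section introduces the model and the estimators and states the main result. We consider a linear process
\begin{align}\label{model}
    X_t=\sum_{j=0}^\infty\theta_j\varepsilon_{t-j},\quad t\in\Z,
    \qquad\text{with}\qquad 0<\sum_{j=0}^\infty|\theta_j|<\infty,
\end{align}
where the $\varepsilon_t$ are i.i.d.\ with mean $0$, variance $1$ and $\mu_4\coloneqq\E\varepsilon_0^4<\infty$. Its autocovariances $\gamma_h=\sum_{j\ge0}\theta_j\theta_{j+|h|}$, $h\in\Z$, are absolutely summable. We fix an integer $p\ge0$ and write $\bg\coloneqq(\gamma_0,\dots,\gamma_p)^\top$.

For $x=(x_0,\dots,x_p)^\top\in\R^{p+1}$ and $0\le k\le p$, let $T_k(x)\coloneqq(x_{|i-j|})_{i,j=0}^k$ and
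\begin{align}\label{F}
    F_k(x)\coloneqq
    \begin{cases}
        \det T_k(x)/\det T_{k-1}(x), & T_k(x)\succ0,\\
        0, & \text{otherwise},
    \end{cases}
\end{align}
where $\succ0$ means positive definite and $\det T_{-1}(x)\coloneqq1$. The ratio in \eqref{F} is a Schur complement, so that
\begin{align}\label{Schur}
    F_k(x)=\min\big\{v^\top T_k(x)v \;\big|\; v=(v_0,\dots,v_k)^\top,\ v_0=1\big\}
    \qquad\text{if }T_k(x)\succ0.
\end{align}
Since $\gamma_0>0$ and $\gamma_h\to0$, we have $T_k(\bg)\succ0$ \citep[Proposition~5.1.1]{BD1991}, and therefore $M_k=F_k(\bg)>0$. Given observations $X_1,\dots,X_N$ with $N>p$, define for $\lambda\in[0,1]$
\begin{align}\label{est}
    \widehat\gamma_h(\lambda)\coloneqq\frac1N\sum_{t=1}^{\lfloor\lambda(N-h)\rfloor}X_tX_{t+h},
    \qquad
    \hbg(\lambda)\coloneqq\big(\widehat\gamma_0(\lambda),\dots,\widehat\gamma_p(\lambda)\big)^\top,
    \qquad
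    \widehat M_k(\lambda)\coloneqq F_k\big(\hbg(\lambda)\big).
\end{align}
These are exactly the estimators of \cite{DK2026}. The process of interest is
\begin{align}\label{IN}
    \mathcal I_N(\lambda)\coloneqq\sqrt N\Big(\big(\widehat M_0(\lambda),\dots,\widehat M_p(\lambda)\big)^\top-\lambda(M_0,\dots,M_p)^\top\Big).
\end{align}
Its limit involves the Jacobian $\mathcal M\coloneqq(\partial_{x_l}F_k(\bg))_{k,l=0}^p$ and the matrix $\Sigma=(\Sigma_{hl})_{h,l=0}^p$ from Bartlett's formula,
\begin{align}\label{Sigma}
    \Sigma_{hl}\coloneqq(\mu_4-3)\gamma_h\gamma_l+\sum_{r\in\Z}\big(\gamma_r\gamma_{r-h+l}+\gamma_{r+l}\gamma_{r-h}\big).
\end{align}
We write $\rightsquigarrow$ for weak convergence in the space of bounded (vector-valued) functions on $[0,1]$ with the supremum norm, and $\BB$ for a standard Brownian motion in $\R^{p+1}$.

\begin{theorem}\label{main}
In the model \eqref{model},
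\[
    \big\{\mathcal I_N(\lambda)\big\}_{\lambda\in[0,1]}\rightsquigarrow\big\{\mathcal M\,\Sigma^{1/2}\BB(\lambda)\big\}_{\lambda\in[0,1]}.
\]
\end{theorem}

A pivotal statistic is obtained with the normalizer $\widehat V_{M_p}\coloneqq\int_0^1|\widehat M_p(\lambda)-\lambda\widehat M_p(1)|\,\mathrm d\lambda$. Here and below, a self-normalized ratio is set to zero if its denominator vanishes.

\begin{corollary}\label{cor}
If $\Sigma$ is non-singular and $B$ is a real standard Brownian motion, then
\begin{align}\label{W}
    \frac{\widehat M_p(1)-M_p}{\widehat V_{M_p}}\stackrel{d}{\longrightarrow}
    W\coloneqq\frac{B(1)}{\int_0^1|B(\lambda)-\lambda B(1)|\,\mathrm d\lambda}.
\end{align}
\end{corollary}

\begin{remark}\leavevmode
\begin{itemize}
    \item[(a)] Theorem~\ref{main} contains Theorem~2.1 of \cite{DK2026}, where the stronger condition $0<\sum_{j\ge1}j|\theta_j|<\infty$ is imposed. As in that theorem, $\Sigma$ may be singular, four moments suffice, and no neighborhood of $\lambda=0$ is excluded.
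    \item[(b)] Apart from $T_p(\bg)\succ0$, the model is used only to obtain the invariance principle \eqref{FCLT} for the sample autocovariances. The theorem therefore carries over to any other dependence assumption under which these two facts hold, with the corresponding matrix $\Sigma$.
\end{itemize}
\end{remark}

\section{The measures $S_p$ and $Q_p$ and the partial autocorrelation}\label{sec3}

This section applies the same argument to three scale-invariant quantities. Let $p\ge1$, and let $e_p$ be the last unit vector of $\R^p$. On the open cone $\mathcal U\coloneqq\{x\in\R^{p+1}\mid T_p(x)\succ0\}$ define
\begin{align}\label{sqk}
    s(x)\coloneqq\frac{F_p(x)}{F_0(x)},\qquad
    q(x)\coloneqq\frac{F_p(x)}{F_{p-1}(x)},\qquad
    \kappa(x)\coloneqq e_p^\top T_{p-1}(x)^{-1}(x_1,\dots,x_p)^\top,
\end{align}
and set all three functions to zero outside $\mathcal U$. Then $s(\bg)=S_p$ and $q(\bg)=Q_p$, and $\kappa_p\coloneqq\kappa(\bg)$ is the partial autocorrelation at lag $p$. For $g\in\{s,q,\kappa\}$ put
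\[
    \widehat g(\lambda)\coloneqq g\big(\hbg(\lambda)\big),
    \qquad
    \widehat V_g\coloneqq\int_0^1\lambda\,\big|\widehat g(\lambda)-\widehat g(1)\big|\,\mathrm d\lambda.
\]
For $\lambda>0$ these estimators agree with those of \cite{DK2026}, so the next result contains their Theorems~3.1, 4.1 and~4.2.

\begin{theorem}\label{ratios}
Assume that $\Sigma$ is non-singular. The convergence
\[
    \frac{\widehat g(1)-g(\bg)}{\widehat V_g}\stackrel{d}{\longrightarrow}W
\]
holds for $g=\kappa$, for $g=q$ if $\kappa_p\ne0$, and for $g=s$ if $S_p<1$.
\end{theorem}

\appendix

\section{Appendix}

Let $|\cdot|$ be the Euclidean norm and $\|\cdot\|_2$ the norm of $L^2(\Prob)$. We use three standard facts.
\begin{itemize}
    \item[(F1)] \emph{Doob's inequality.} A square-integrable real martingale $(U_n)$ satisfies $\|\max_{n\le N}|U_n|\|_2\le2\|U_N\|_2$.

    \item[(F2)] \emph{Negligible maxima.} If $Y_1,Y_2,\dots$ are identically distributed and square-integrable, then $\|\max_{t\le N}|Y_t|\|_2=o(\sqrt N)$. Indeed, $\E\max_{t\le N}|Y_t|^2\le c^2+N\,\E[|Y_1|^2\mathbf 1_{\{|Y_1|>c\}}]$ for every $c>0$.

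    \item[(F3)] \emph{Martingale functional central limit theorem.} If $(D_t)$ is a stationary, ergodic, square-integrable martingale difference sequence in $\R^{p+1}$ and $\Lambda=\E D_0D_0^\top$, then
    \[
        \Big\{N^{-1/2}\sum_{t=1}^{\lfloor\lambda N\rfloor}D_t\Big\}_{\lambda\in[0,1]}\rightsquigarrow\Lambda^{1/2}\BB.
    \]
    This is a case of \citet[Theorem~2.1(i)]{Whitt2007}. That theorem requires the expected largest jump to tend to zero, which is (F2), and the quadratic covariation at time $\lambda$ to tend to $\lambda\Lambda$, which is the ergodic theorem. As the limit is continuous, the Skorokhod topology can be replaced by the uniform one.
\end{itemize}

All nonlinear functions in this paper are handled by one lemma. It concerns the process
\[
    Z_N(\lambda)=\big(Z_{N,0}(\lambda),\dots,Z_{N,p}(\lambda)\big)^\top\coloneqq\sqrt N\big(\hbg(\lambda)-\lambda\bg\big),\qquad\lambda\in[0,1].
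\]

\begin{lemma}\label{lem}
Suppose that $Z_N\rightsquigarrow Z$, where $Z$ has continuous paths and $Z(0)=0$. Let $g\colon\R^{p+1}\to\R$ be twice continuously differentiable near $\bg$, and let $|g(x)|\le K(1+|x|)$ for some constant $K$ and all $x$. Then
\[
    \sup_{0<\lambda\le1}\Big|\sqrt N\,\lambda\big(g(\hbg(\lambda)/\lambda)-g(\bg)\big)-\nabla g(\bg)^\top Z_N(\lambda)\Big|=o_{\Prob}(1).
\]
\end{lemma}

\begin{proof}
Put $\rho(y)\coloneqq g(\bg+y)-g(\bg)-\nabla g(\bg)^\top y$. By Taylor's theorem, $|\rho(y)|/|y|^2$ is bounded on a small punctured ball around $0$. By the growth condition, $|\rho(y)|/|y|$ is bounded outside this ball. Hence there is a constant $C$ with $|\rho(y)|\le C\min\{|y|,|y|^2\}$ for all $y\in\R^{p+1}$. The expression to be estimated equals
\[
    \sqrt N\,\lambda\,\Big|\rho\Big(\frac{Z_N(\lambda)}{\sqrt N\,\lambda}\Big)\Big|
    \le C\min\Big\{|Z_N(\lambda)|,\ \frac{|Z_N(\lambda)|^2}{\sqrt N\,\lambda}\Big\}
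    \le C\sup_{u\le N^{-1/4}}|Z_N(u)|+CN^{-1/4}\sup_{u\le1}|Z_N(u)|^2,
\]
where the first entry of the minimum is used for $\lambda\le N^{-1/4}$ and the second otherwise. The last term is $O_{\Prob}(N^{-1/4})$. For the term before it, the portmanteau theorem gives, for all $\eta>0$ and $\delta\in(0,1]$,
\[
    \limsup_{N\to\infty}\Prob\Big(\sup_{u\le N^{-1/4}}|Z_N(u)|\ge\eta\Big)\le\Prob\Big(\sup_{u\le\delta}|Z(u)|\ge\eta\Big),
\]
and the right-hand side tends to $0$ as $\delta\downarrow0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The first two steps establish the invariance principle
\begin{align}\label{FCLT}
    Z_N\rightsquigarrow\Sigma^{1/2}\BB,
\end{align}
and the third applies Lemma~\ref{lem}.

\paragraph{Step 1.} We approximate $Z_N$ by a martingale. For $r\ge0$ let $\xi_{r,t}\coloneqq\varepsilon_t\varepsilon_{t-r}-\mathbf 1_{\{r=0\}}$. Each sequence $(\xi_{r,t})_{t\in\Z}$ is a stationary martingale difference sequence for the filtration of the innovations. For fixed $t$, the variables $\xi_{0,t},\xi_{1,t},\dots$ are orthogonal with variances $\mu_4-1,1,1,\dots$, all at most $\mu_4$.

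Fix $h\in\{0,\dots,p\}$. Multiplying out the series \eqref{model} gives
\[
    X_tX_{t+h}-\gamma_h=\sum_{i,j\ge0}\theta_i\theta_j\,\xi_{r,t+m},
    \qquad r=r(i,j)\coloneqq|h+i-j|,\quad m=m(i,j)\coloneqq\max\{-i,h-j\}.
\]
Deleting the time shifts $m$ produces the martingale differences
\begin{align}\label{D}
    D_{h,t}\coloneqq\sum_{i,j\ge0}\theta_i\theta_j\,\xi_{r(i,j),t}
    =\gamma_h\,\xi_{0,t}+\sum_{r\ge1}(\gamma_{r+h}+\gamma_{r-h})\,\xi_{r,t}.
\end{align}
All these series converge absolutely, both almost surely and in $L^2$. The error due to the pair $(i,j)$ is
\[
    \Delta_N^{ij}\coloneqq\frac1{\sqrt N}\sup_{\lambda\in[0,1]}\bigg|\sum_{t=1}^{\lfloor\lambda(N-h)\rfloor}\xi_{r,t+m}-\sum_{t=1}^{\lfloor\lambda N\rfloor}\xi_{r,t}\bigg|.
\]
Applying (F1) to each sum shows that $\|\Delta_N^{ij}\|_2\le4\sqrt{\mu_4}$ for all $i,j,N$. Moreover, the two sums cancel except for at most $2|m|+h$ terms, each of the form $\pm\xi_{r,t}$ with $|t|\le N+|m|$. Thus $\|\Delta_N^{ij}\|_2\to0$ for fixed $i,j$, by (F2). Since $|\lfloor\lambda(N-h)\rfloor-\lambda N|\le h+1$, Minkowski's inequality and dominated convergence yield
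\begin{align}\label{approx}
    \bigg\|\sup_{\lambda\in[0,1]}\Big|Z_{N,h}(\lambda)-\frac1{\sqrt N}\sum_{t=1}^{\lfloor\lambda N\rfloor}D_{h,t}\Big|\bigg\|_2
    \le\sum_{i,j\ge0}|\theta_i\theta_j|\,\|\Delta_N^{ij}\|_2+\frac{(h+1)|\gamma_h|}{\sqrt N}\longrightarrow0.
\end{align}

\paragraph{Step 2.} The vector $D_t\coloneqq(D_{0,t},\dots,D_{p,t})^\top$ is a fixed function of $(\varepsilon_t,\varepsilon_{t-1},\dots)$, so $(D_t)$ is stationary and ergodic. To find its covariance, note that $c_h(r)\coloneqq\gamma_{r+h}+\gamma_{r-h}$ is even in $r$ and that $c_h(0)=2\gamma_h$. By \eqref{D} and orthogonality,
\begin{align*}
    \E D_{h,0}D_{l,0}
    &=(\mu_4-1)\gamma_h\gamma_l+\sum_{r\ge1}c_h(r)c_l(r)
    =(\mu_4-3)\gamma_h\gamma_l+\frac12\sum_{r\in\Z}c_h(r)c_l(r)\\
    &=(\mu_4-3)\gamma_h\gamma_l+\sum_{r\in\Z}\gamma_{r-h}(\gamma_{r-l}+\gamma_{r+l})=\Sigma_{hl}.
\end{align*}
Now \eqref{FCLT} follows from (F3), \eqref{approx} and Slutsky's lemma.

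\paragraph{Step 3.} Let $0\le k\le p$. On the open set $\{x\mid T_k(x)\succ0\}$, which contains $\bg$, the function $F_k$ is a ratio of positive polynomials and hence smooth. For every $x\in\R^{p+1}$ we have
\[
    0\le F_k(x)\le|x_0|
    \qquad\text{and}\qquad
    F_k(cx)=cF_k(x),\quad c>0.
\]
If $T_k(x)\succ0$, this follows from \eqref{Schur}, with $v=(1,0,\dots,0)^\top$ for the upper bound. Otherwise $F_k(x)=F_k(cx)=0$. Lemma~\ref{lem} therefore applies to $g=F_k$ and gives, uniformly in $\lambda\in(0,1]$,
\[
    \sqrt N\big(\widehat M_k(\lambda)-\lambda M_k\big)
    =\sqrt N\,\lambda\big(F_k(\hbg(\lambda)/\lambda)-F_k(\bg)\big)
    =\nabla F_k(\bg)^\top Z_N(\lambda)+o_{\Prob}(1).
\]
As $\mathcal I_N(0)=Z_N(0)=0$, we obtain $\sup_{\lambda\in[0,1]}|\mathcal I_N(\lambda)-\mathcal MZ_N(\lambda)|=o_{\Prob}(1)$. Together with \eqref{FCLT}, this proves the theorem. \hfill\qed

\subsection{Proof of Corollary \ref{cor}}\label{secCor}

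By Theorem~\ref{main}, the process $f_N(\lambda)\coloneqq\sqrt N(\widehat M_p(\lambda)-\lambda M_p)$ converges weakly to $\tau B$, where $\tau^2=\nabla F_p(\bg)^\top\Sigma\,\nabla F_p(\bg)$. Differentiating $F_p(c\bg)=cM_p$ at $c=1$ gives $\nabla F_p(\bg)^\top\bg=M_p>0$, so $\tau>0$. The statistic in \eqref{W} equals $\Psi(f_N)$, where
\[
    \Psi(f)\coloneqq\frac{f(1)}{\int_0^1|f(\lambda)-\lambda f(1)|\,\mathrm d\lambda}.
\]
On bounded measurable functions, $\Psi$ is continuous wherever its denominator is positive, which is almost surely the case at $\tau B$. Hence $\Psi(f_N)$ converges in distribution to $\Psi(\tau B)=W$. \hfill\qed

\subsection{Proof of Theorem \ref{ratios}}

The functions in \eqref{sqk} are smooth on $\mathcal U$ and invariant under $x\mapsto cx$ for $c>0$. The Durbin--Levinson identity, which is algebraic and holds for every positive definite Toeplitz matrix \citep[Section~5.2]{BD1991}, states that $q=1-\kappa^2$ on $\mathcal U$. Since $q>0$ there and $0\le s\le1$, all three functions are bounded by $1$ in absolute value. For $g\in\{s,q,\kappa\}$, Lemma~\ref{lem} and \eqref{FCLT} thus give
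\[
    f_N\coloneqq\big\{\sqrt N\,\lambda\big(\widehat g(\lambda)-g(\bg)\big)\big\}_{\lambda\in[0,1]}\rightsquigarrow\tau B,
    \qquad\tau^2=\nabla g(\bg)^\top\Sigma\,\nabla g(\bg).
\]
The statistic in the theorem is $\Psi(f_N)$. As in Section~\ref{secCor}, it therefore suffices to show that $\nabla g(\bg)\ne0$.

The matrix $T_{p-1}(x)$ does not involve $x_p$, so $\partial_{x_p}\kappa(\bg)=e_p^\top T_{p-1}(\bg)^{-1}e_p>0$. Consequently, $\nabla q(\bg)=-2\kappa_p\nabla\kappa(\bg)\ne0$ if $\kappa_p\ne0$. Finally, increasing $x_0$ by $u>0$ adds $u|v|^2\ge u$ to the quadratic form in \eqref{Schur}. Hence $\partial_{x_0}F_p(\bg)\ge1$, and $\partial_{x_0}s(\bg)\ge(1-S_p)/\gamma_0>0$ if $S_p<1$. \hfill\qed

\end{document}
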